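\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title[Spiders' webs for composite functions]{A short proof of Sixsmith's composition theorem for spiders' webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith proved that the set $A_R(g)$ of fast escaping points is a spider's web when $g$ is a composition of entire functions which satisfy a minimum modulus condition and a suitable regularity condition. We give a short proof, which uses only the maximum principle, the three circles theorem and basic plane topology. The same method gives his two stability theorems, one of them under a weaker hypothesis.
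\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f$ is a transcendental entire function, with iterates $f^n$, $n\in\N$. Its \emph{Fatou set} $F(f)$ is the largest open set on which these iterates form a normal family; see \cite{Ber} for background. Its \emph{escaping set}, first studied in general by Eremenko \cite{Ere}, is
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}.
\]
Write $M(r,f)=\max_{|z|=r}|f(z)|$, and let $M^n(r,f)$ be the $n$th iterate of the map $r\mapsto M(r,f)$. When $R>0$ is such that $M(r,f)>r$ for $r\ge R$, put
\[
A_R(f)=\{z: |f^n(z)|\ge M^n(R,f) \text{ for all } n\in\N\}.
\]
The points that some iterate sends into $A_R(f)$ make up the \emph{fast escaping set} $A(f)$ of Bergweiler and Hinkkanen \cite{BH}. Rippon and Stallard \cite{RSfast} found that these sets often have the following structure; the survey \cite{BR} describes later developments.

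\begin{defn}
A \emph{spider's web} is a connected set $E\subset\C$ which contains the boundaries of bounded simply connected domains $G_1\subset G_2\subset\cdots$ whose union is~$\C$.
\end{defn}

Our subject is the composition theorem of Sixsmith \cite[Theorems 3.1 and 3.2]{Six}, stated below as Theorem~\ref{Tmain}. It gives conditions on $f_1,\dots,f_k$ under which $A_R(g)$ is a spider's web, where $g=f_1\circ\cdots\circ f_k$. The proof in \cite{Six}, which is the only one we know of, has three parts. First, $g$ is shown to grow regularly, by means of a lower bound for the maximum modulus of a composition that comes from Wiman--Valiron theory. Next, $g$ is shown to inherit the minimum modulus condition, by pulling back domains, with separate arguments for polynomial and transcendental factors. Finally, the characterisation of spiders' webs in \cite[Theorem 8.1]{RSfast} is applied.

We need none of these. We push a path forward through the factors and record only how far it reaches. The maximum modulus of $g$ then enters only through the trivial upper bound $M(r,f_1\circ f_2)\le M(M(r,f_2),f_1)$. Following a curve in this way is an old device, due to Baker \cite{Bak81}; the point here is that it makes the first two parts of the original proof unnecessary. The third is replaced by a direct argument.

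Section~\ref{Spaths} contains this argument, together with the definitions of the hypotheses. In Section~\ref{Scomp} we prove the composition theorem, both cases of which come from one induction. These two sections rely on no result from complex dynamics. In Section~\ref{Sstab} we treat the stability theorems of \cite{Six} by the same method. Section~\ref{Sbounded} records the consequences for Fatou components and discusses earlier work.

We use the following properties of a non-constant entire function $f$. The function $M(r,f)$ increases to infinity with $r$, and $|f(z)|<M(r,f)$ for $|z|<r$. By the three circles theorem, $\phi(t)=\log M(e^t,f)$ is convex. So, if $\lambda\ge1$ and $\phi(t)\ge2|\phi(0)|$, then $\phi(\lambda t)\ge\lambda\phi(t)-(\lambda-1)\phi(0)\ge\lambda\phi(t)/2$. In other words,
\begin{equation}\label{convex}
M(r^\lambda,f)\ge M(r,f)^{\lambda/2},\qfor \lambda\ge1 \text{ and large } r.
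\end{equation}
In Section~\ref{Sstab} we also use the standard facts that, for transcendental $f$,
\begin{equation}\label{trans}
\frac{\log M(r,f)}{\log r}\to\infty \quad\text{and}\quad \frac{M(2r,f)}{M(r,f)}\to\infty \quad\text{as } r\to\infty.
\end{equation}

We write $B(0,r)=\{z:|z|<r\}$. A \emph{path} is a continuous image of a compact interval. For $0<r\le s$, a path \emph{crosses} $[r,s]$ if it has a point of modulus at most $r$ and a point of modulus at least $s$.

\section{Paths, regularity and spiders' webs}\label{Spaths}

We begin with the hypotheses used in \cite{Six}. The first is the minimum modulus condition of \cite[Lemma 3.1(a)]{Six}; see also \cite{MP}.

\begin{defn}
Let $m>1$. An entire function $f$ \emph{satisfies $(C_m)$} if, for each large $t$, there is a simply connected domain $G(t)$ such that
\[
B(0,t)\subset G(t)\subset B(0,t^m)\quad\text{and}\quad |f|\ge M(t,f) \text{ on } \partial G(t).
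\]
\end{defn}

Clearly $(C_m)$ implies $(C_{m'})$ for $m'>m$. Only the following consequence of the condition is needed.

\begin{lemma}\label{Lcross}
Let $f$ satisfy $(C_m)$, let $r$ be large and let $t\ge r$. Then every path which crosses $[r,t^m]$ has a point $z$ with $|z|\le t^m$ and $|f(z)|\ge M(t,f)$. In particular, its image under $f$ crosses $[M(r,f),M(t,f)]$.
\end{lemma}

\begin{proof}
The path meets both the closure and the complement of $G(t)$, so it meets $\partial G(t)$.
\end{proof}

The two regularity conditions originate in \cite[Theorem 5]{RSsmall} and \cite{AH}, respectively.

\begin{defn}
A transcendental entire function $f$ is \emph{$\psi$-regular} if to each $m>1$ there corresponds an increasing function $\psi_m$, called a \emph{regularity function}, with
\begin{equation}\label{psireg}
\psi_m(r)\ge r\quad\text{and}\quad M(\psi_m(r),f)\ge\psi_m(M(r,f))^m,\qfor\text{large } r.
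\end{equation}
It is \emph{log-regular}, with constant $c>0$, if $\phi'(t)/\phi(t)\ge(1+c)/t$ for large $t$, where $\phi(t)=\log M(e^t,f)$ and $\phi'$ is the right derivative.
\end{defn}

Integrating the last inequality over $[t,\lambda t]$ shows that a log-regular function satisfies
\begin{equation}\label{logreg}
M(r^\lambda,f)\ge M(r,f)^{\lambda^{1+c}},\qfor \lambda\ge1 \text{ and large } r.
\end{equation}
In particular it is $\psi$-regular, with $\psi_m(r)=r^{m^{1/c}}$, as observed in \cite[Section 7]{RSsmall}.

The next lemma is the source of all our spiders' webs. From plane topology we use two facts: a domain is simply connected if it contains the inside of each Jordan curve lying in it, and a bounded simply connected domain has connected boundary.

\begin{lemma}\label{Lweb}
Let $g$ be entire, and let $R>0$ be such that $M(r,g)>r$ for $r\ge R$. Suppose that there are real functions $\mu$ and $\Psi$ such that, for all large $r$,
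\begin{itemize}
\item[(a)] $\mu(r)\ge M(r,g)$ and $\Psi(r)\ge r$;
\item[(b)] every path which crosses $[r,\Psi(r)]$ has a point where $|g|\ge\Psi(\mu(r))$.
\end{itemize}
Then $A_R(g)$ is a spider's web.
\end{lemma}

\begin{proof}
Choose $R_0\ge R$ such that (a) and (b) hold for $r\ge R_0$. For $r\ge R$, let
\[
U_r=\C\setminus A_r(g)=\bigcup_{n\in\N}U_{r,n},\quad\text{where}\quad U_{r,n}=\{z:|g^n(z)|<M^n(r,g)\}.
\]
The sets $U_{r,n}$ are open, contain $B(0,r)$, and increase with both $r$ and $n$. Hence each compact subset of $U_r$ lies in a single $U_{r,n}$. By the maximum principle, a Jordan curve in $U_{r,n}$ has its inside in $U_{r,n}$. Thus all components of $U_r$ are simply connected. Let $H_r$ be the one containing $B(0,r)$.

We claim that $H_r$ is bounded for $r\ge R_0$. If not, then $H_r$ contains a path $\gamma$ which crosses $[r,\Psi(r)]$. By (a) and (b), $g(\gamma)$ crosses $[\mu(r),\Psi(\mu(r))]$. Since $\mu(r)>r$, this step can be repeated, and so $g^n(\gamma)$ crosses $[\mu^n(r),\Psi(\mu^n(r))]$ for every $n$. But
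\[
\Psi(\mu^n(r))\ge\mu^n(r)\ge M^n(r,g),
\]
so the compact set $\gamma$ lies in no $U_{r,n}$. This contradiction proves the claim. The domains $G_n=H_{R_0+n}$ are therefore bounded and simply connected. They increase to $\C$, and $\partial G_n\subset A_{R_0+n}(g)\subset A_R(g)$.

It remains to see that $A_R(g)$ is connected. A component $V$ of $U_R$ meets some $G_n$ and misses $\partial G_n$, so it is bounded. Hence $\partial V$ is a connected subset of $A_R(g)$. Suppose that $A_R(g)$ is the union of disjoint non-empty closed sets $E_1$ and $E_2$. On a line segment meeting both, choose $z_1\in E_1$ and $z_2\in E_2$ as close together as possible. The open segment between them misses $A_R(g)$, and so lies in one component $V$ of $U_R$. Then $\partial V$ meets both $E_1$ and $E_2$, which is impossible.
\end{proof}

\section{Spiders' webs for composite functions}\label{Scomp}

We can now state the composition theorem. Case (a) is \cite[Theorem 3.1]{Six} and case (b) is \cite[Theorem 3.2]{Six}.

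\begin{theo}\label{Tmain}
Let $g=f_1\circ\cdots\circ f_k$, where each $f_j$ is entire and satisfies $(C_m)$ for some $m>1$, and let $R>0$ be such that $M(r,g)>r$ for $r\ge R$. Then $A_R(g)$ is a spider's web in each of the following cases:
\begin{itemize}
\item[(a)] all the $f_j$ are transcendental and $\psi$-regular, with the same regularity functions;
\item[(b)] at least one $f_j$ is transcendental and log-regular.
\end{itemize}
\end{theo}

The existence of $R$ rules out constant factors. Also, by taking the largest of the $k$ exponents, we may assume that all the $f_j$ satisfy $(C_m)$ with the same $m$. Both cases follow from a lemma in which regularity is shared among the factors.

\begin{lemma}\label{Lcycle}
Let $f_1,\dots,f_k$ be non-constant entire functions satisfying $(C_m)$, and let $g$ and $R$ be as in Theorem~\ref{Tmain}. Suppose that there are real functions $\chi_0,\chi_1,\dots,\chi_k$, with $\chi_0=\chi_k$, such that, for $1\le j\le k$ and large $r$,
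\begin{equation}\label{cycle}
\chi_j(r)\ge r\quad\text{and}\quad M(\chi_j(r),f_j)\ge\chi_{j-1}(M(r,f_j))^m.
\end{equation}
Then $A_R(g)$ is a spider's web.
\end{lemma}

\begin{proof}
Given a large $r$, put $r_k=r$ and $r_{j-1}=M(r_j,f_j)$ for $j=k,\dots,1$. All these numbers tend to infinity with $r$, and $r_0\ge M(r,g)$. By Lemma~\ref{Lcross}, with $t=\chi_j(r_j)$, and \eqref{cycle},
\[
\gamma \text{ crosses } [r_j,\chi_j(r_j)^m]\quad\Longrightarrow\quad f_j(\gamma)\text{ crosses }[r_{j-1},\chi_{j-1}(r_{j-1})^m].
\]
Taking $j=k,\dots,1$ in turn, we see that $g$ maps each path which crosses $[r,\chi_k(r)^m]$ to one which crosses $[r_0,\chi_k(r_0)^m]$. So Lemma~\ref{Lweb} applies, with $\mu(r)=r_0$ and $\Psi(r)=\chi_k(r)^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
In case (a), take every $\chi_j$ to be $\psi_m$. Then \eqref{cycle} is just \eqref{psireg}.

In case (b), let $f_s$ be log-regular with constant $c$, and read subscripts modulo~$k$. Take $\chi_j(r)=r^{\lambda_j}$, where
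\[
\lambda_s=(2m)^{k/c}\quad\text{and}\quad\lambda_{s+i}=(2m)^i\lambda_s,\qfor 1\le i\le k-1.
\]
For $j\ne s$ we have $\lambda_j/2=m\lambda_{j-1}$, so \eqref{cycle} follows from \eqref{convex}. For $j=s$ we have $\lambda_s^{1+c}=(2m)^k\lambda_s>m\lambda_{s-1}$, so \eqref{cycle} follows from \eqref{logreg}.
\end{proof}

The argument does not use the monotonicity of $\psi_m$. This requirement was added in \cite{Six} to the original condition of \cite{RSsmall}, and it can be dropped from case (a). On the other hand, we have not shown that $g$ itself has regular growth. That is the content of \cite[Theorems 2.2 and 2.3]{Six}, which our proof bypasses.

\section{Perturbations which preserve the spider's web}\label{Sstab}

The two stability theorems of \cite{Six} also follow directly from Lemmas~\ref{Lcross} and~\ref{Lweb}. The first is \cite[Theorem 4.1]{Six}.

\begin{theo}\label{Tpoly}
Let $f$ be a log-regular transcendental entire function satisfying $(C_m)$. Let $g(z)=P(f(Q(z)),z)$, where $P(w,z)$ is a polynomial of degree $N\ge1$ in $w$ and $Q$ is a non-constant polynomial. If $R>0$ and $M(r,g)>r$ for $r\ge R$, then $A_R(g)$ is a spider's web.
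\end{theo}

\begin{proof}
Write $P(w,z)=\sum_{i=0}^N p_i(z)w^i$ and $d=1+\deg Q$. With $c$ as in \eqref{logreg}, fix $\ell>1$ such that $\ell^c>2md(N+1)$, and put $\lambda=2md\ell$. There are constants $K,\delta>0$ such that, for large $r$,
\[
|p_i(z)|\le r^K \text{ for } |z|\le r^\lambda \text{ and all } i,\qquad |p_N(z)|\ge\delta\text{ for }|z|\ge r.
\]
Let $X=M(r^d,f)$. By \eqref{trans}, $X/r^K\to\infty$. Since $M(r,Q)\le r^d$ for large $r$, we obtain $M(r,g)\le(N+1)r^KX^N\le X^{N+1}$.

Suppose that $\gamma$ crosses $[r,r^\lambda]$. Passing to a subpath, we may assume that $r\le|z|\le r^\lambda$ on $\gamma$. As $|Q(z)|\ge|z|^{1/2}$ for large $|z|$, the path $Q(\gamma)$ crosses $[r^d,(r^{d\ell})^m]$. By Lemma~\ref{Lcross} and \eqref{logreg}, there is a point $z\in\gamma$ at which $w=f(Q(z))$ satisfies
\[
|w|\ge M(r^{d\ell},f)\ge X^{\ell^{1+c}}.
\]
Since $\ell^{1+c}>(N+1)\lambda$, it follows that, for large $r$,
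\[
|g(z)|\ge|w|^{N-1}\bigl(\delta|w|-Nr^K\bigr)\ge\tfrac12\delta|w|\ge X^{(N+1)\lambda}.
\]
So Lemma~\ref{Lweb} applies, with $\mu(r)=X^{N+1}$ and $\Psi(r)=r^\lambda$.
\end{proof}

The second is proved in \cite[Theorem 4.2]{Six} for log-regular $f$. We need only $\psi$-regularity, which is a strictly weaker condition; see \cite[Sections 4 and 6]{RSreg}.

\begin{theo}\label{Tsum}
Let $f$ be a $\psi$-regular transcendental entire function satisfying $(C_m)$. Let $g=f+h$, where $h$ is entire and, for some $a\in(0,1)$,
\[
M(r^m,h)\le aM(r,f),\qfor\text{large } r.
\]
If $R>0$ and $M(r,g)>r$ for $r\ge R$, then $A_R(g)$ is a spider's web.
\end{theo}

\begin{proof}
Let $\psi=\psi_{m+1}$, and put $\mu(r)=\frac12M(2r,f)$ and $\Psi(r)=\psi(2r)^m$. For large $r$ we have $M(r,g)\le2M(r,f)\le\mu(r)$, by \eqref{trans}. Apply Lemma~\ref{Lcross} with $t=\psi(2r)$. It shows that a path which crosses $[r,\Psi(r)]$ has a point $z$ with
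\[
|g(z)|\ge M(t,f)-M(t^m,h)\ge(1-a)M(t,f)\ge(1-a)\psi(2\mu(r))^{m+1},
\]
where the last step is \eqref{psireg}. For large $r$ this is at least $\psi(2\mu(r))^m=\Psi(\mu(r))$, so Lemma~\ref{Lweb} applies.
\end{proof}

\section{Bounded Fatou components and earlier work}\label{Sbounded}

Rippon and Stallard \cite[Theorems 1.4 and 1.5(b)]{RSfast} proved that if $g$ is a transcendental entire function and $A_R(g)$ is a spider's web, then $A(g)$ and $I(g)$ are spiders' webs and all components of $F(g)$ are bounded. The functions $g$ in our three theorems are transcendental, so we obtain the following, which includes \cite[Theorems 7.1 and 7.2]{Six}.

\begin{cor}\label{Cbounded}
If $g$ is as in Theorem~\ref{Tmain}, \ref{Tpoly} or \ref{Tsum}, then $A(g)$ and $I(g)$ are spiders' webs, and $F(g)$ has no unbounded component.
\end{cor}

The last conclusion bears on a question of Baker \cite{Bak81} about functions of small growth. A transcendental entire function of order less than $\frac12$ satisfies $(C_m)$ for some $m$, with $G(t)$ a disc \cite[Satz 1]{Bak58}. One of finite order and positive lower order is log-regular \cite[p.~205]{Hin}. Thus, as Sixsmith pointed out, Corollary~\ref{Cbounded} contains the theorem of Anderson and Hinkkanen \cite{AH} on log-regular functions of order less than $\frac12$, and the theorems of Cao and Wang \cite{CW} and Singh \cite{Sin} on compositions.

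Our method comes from this circle of ideas. The stretching of curves by iterates appears in \cite[proof of Theorem 2]{Bak81} and \cite[Lemma 2.7]{Sta}, where it is used to exclude unbounded Fatou components. We claim no novelty for the device itself, whether it is applied to iterates or to factors. Evdoridou \cite{Evd} used curves to bound the complementary components of a set of escaping points, and so obtained a spider's web for $z+1+e^{-z}$. In Lemma~\ref{Lweb}, the combination of compactness with the maximum principle is taken from the second proof of \cite[Theorem 1.1]{RSfast}. The passage from bounded complementary components to a spider's web is a form of \cite[Theorem 1.4]{RSfast}, which we have proved directly in the case needed. Finally, \eqref{cycle} is a cyclic version of the inequality in \cite[Theorem 5]{RSsmall}.

\end{document}
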